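\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\par\nobreak}

\begin{document}

\title[Iterative roots and centralizers]{Iterative roots and centralizers of generic continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centralizer of a function $f$ consists of the functions that commute with $f$, and it contains all the iterative roots of $f$. Let $f$ be a generic continuous self-map of the unit cube in $\R^m$, of $\R^m$, or of any compact connected manifold of dimension $m\ge 1$. We prove that every continuous self-map which commutes with some $f^p$, $p\ge1$, and whose range has an interior point, is an iterate of $f$. In particular, a generic continuous self-map of the interval, the line or the circle commutes with no non-constant continuous map other than its iterates. In every dimension, the equation $g^n=f^k$ has a continuous solution only when $n$ divides $k$, and the solution is then unique. In contrast, a generic continuous self-map of $\R^m$ has discontinuous iterative roots of all orders $n\ge 2$.
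\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\C(X)$ be the set of continuous self-maps of a topological space $X$. The iterates of $f\in\C(X)$ are $f^0={\rm id}$ and $f^k=f\circ f^{k-1}$ for $k\ge1$, and a solution $g$ of
\begin{equation}\label{root}
g^n=f
\end{equation}
is an {\it iterative root of order $n$} of $f$. This equation goes back to Babbage and is a weak form of the problem of embedding $f$ in a flow \cite{Fort}; the monographs \cite{KCG,Targonski} describe its history. Every solution of \eqref{root} commutes with $f$. The iterative root problem is therefore a part of the problem of solving
\begin{equation}\label{comm}
g\circ f^p=f^q\circ g,
\end{equation}
where $p$ and $q$ are positive integers. For $p=q=1$ the solutions of \eqref{comm} form the {\it centralizer} of $f$.

Give $\C(X)$ the compact-open topology, which is the topology of uniform convergence when $X$ is a compact metric space. Put $\W(n;X):=\{g^n:g\in\C(X)\}$ and $\W(X):=\bigcup_{n\ge2}\W(n;X)$. The size of these sets was first studied for $I=[0,1]$. Humke and Laczkovich \cite{HL} showed that $\W(2;I)$ is not dense and has empty interior. Simon \cite{Simon1,Simon2} showed that $\W(I)$ is meagre and $\W(2;I)$ is nowhere dense, and Blokh \cite{Blokh} that $\W(I)$ is nowhere dense. Bhat and Gopalakrishna \cite{BG1} took up the question in higher dimensions. By comparing the cardinalities of inverse images, they found dense subsets of $\C(I^m)$ and $\C(\R^m)$ whose members have no square roots, continuous or not. They extended this to roots of all orders in \cite{BG2}; see also \cite{Gop} for spheres.

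For centralizers, the guiding question is Smale's \cite{Smale}: does a typical dynamical system commute only with its own iterates? Kopell \cite{Kopell} answered it affirmatively for $C^r$ diffeomorphisms of the circle, $r\ge2$, and Bonatti, Crovisier and Wilkinson \cite{BCW} for $C^1$ diffeomorphisms of closed connected manifolds. For non-invertible maps there is an algebraic theory, which runs from Ritt's work on commuting rational functions \cite{Ritt} to Zhang's recent theorem \cite{Zhang} that a general endomorphism of a projective space, of degree at least two, has trivial iterated centralizer. In these settings the commuting map has a derivative or an algebraic degree. A continuous map has neither, and there is no bound on its modulus of continuity. Indeed, the answer is negative for increasing homeomorphisms of $I$, since all of them embed in flows \cite{Fort}.

In this paper we answer Smale's question for continuous maps, completely in dimension one and among dominant maps in all dimensions. Here, by analogy with algebraic geometry, a map is called {\it dominant} if its range has an interior point. We say that a {\it generic} map has a property if the maps having it form a residual set. Let $X$ be a compact connected topological manifold of dimension $m\ge1$, with or without boundary, or the interior of such a manifold. Our main result (Theorem \ref{main}) is the following.
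\begin{quote}
{\it For a generic $f\in\C(X)$, equation \eqref{comm} has no dominant continuous solution if $p\ne q$, and its only dominant continuous solutions for $p=q$ are the iterates of $f$.}
\end{quote}
In dimension one every non-constant continuous map is dominant, so this determines the whole centralizer (Corollary \ref{dimone}). To our knowledge the result is new even for $X=I$. In every dimension it determines all the continuous roots of all the maps $f^k$, $k\ge1$, and it shows that $\W(X)$ is meagre (Corollary \ref{roots}). We do not decide whether, for $m\ge2$, a generic map can commute with a non-constant map whose range has empty interior.

As in \cite{Kopell,BCW}, the proof has a local part, which shows that $g$ agrees with an iterate on some open set, and a global part, which spreads this equality over $X$. In \cite{BCW} the two parts rest on estimates of distortion and of derivatives. We use topological arguments in their place. For the local part, we count the connected pieces into which a set must be cut in order that $f^n$ have small oscillation on each piece. For the global part, we use the degree to pass from the boundary of a small ball to its inside.

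The paper is organized as follows. Section \ref{sec2} contains the results that need no manifold, among them the counting obstruction (Theorem \ref{tool}). In Section \ref{sec3} we establish four properties of a generic map (Theorem \ref{generic}). In Section \ref{sec4} we solve \eqref{comm} for every map having these properties. Section \ref{sec5} concerns $\R^m$. There $\W(\R^m)$ turns out to be dense as well as meagre, and a generic map has discontinuous roots of all orders (Theorem \ref{disc}). Thus the self-maps of $\R^m$ constructed in \cite{BG1,BG2} form a meagre set, and the continuity of $g$ is essential in the main theorem.

\section{Functions on arbitrary sets and general metric spaces}\label{sec2}

We begin with a self-map $f$ of a set $X$. Two points $x,y$ lie in the same {\it component} of $f$ if $f^a(x)=f^b(y)$ for some $a,b\ge0$. A component contains at most one cycle of $f$. Its {\it type} is the length of this cycle, or $0$ if there is none. The next result, which is needed only in Section \ref{sec5}, uses the classical device of permuting isomorphic components (see \cite{Isaacs} and \cite[Proposition 2.1]{BG1}).

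\begin{proposition}\label{sets}
Suppose that all the sets $f^{-1}(x)$, $x\in X$, have the same infinite cardinality $\kappa$, and that $f$ has infinitely many components of each type $r\ge0$. Then $f$ has iterative roots of every order on the set $X$.
\end{proposition}

\begin{proof}
Let $C$ and $C'$ be components of the same type. Let $S\subseteq C$ and $S'\subseteq C'$ be their cycles or, for type $0$, the forward orbits of two chosen points. There is a bijection $S\to S'$ commuting with $f$. Each point of $C$ has exactly $\kappa$ preimages outside $S$, and similarly in $C'$. Hence the bijection extends inductively to bijections $f^{-k}(S)\to f^{-k}(S')$ commuting with $f$, and so to such a bijection $C\to C'$.

Given $n$, divide the components of each type into groups of $n$. The union of a group can be identified with $C\times\{1,\dots,n\}$ so that $f$ acts on the first coordinate only. Define $g$ there by $g(x,i)=(x,i+1)$ for $i<n$ and $g(x,n)=(f(x),1)$. Then $g^n=f$.
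\end{proof}

From now on $X$ is a locally compact metric space with metric $d$, and $f\in\C(X)$. We write $A^0$, $\overline A$ and $\partial A$ for the interior, closure and boundary of $A$ in $X$, and $R(f)$ for the range of $f$. A {\it continuum} is a non-empty compact connected set.

Let $W,B\subseteq X$, let $p,q\ge1$ be integers and let $\epsilon,\delta>0$. We say that $f$ satisfies {\it condition ${\rm S}(p,q,\epsilon,\delta)$ for the pair $(W,B)$} if there are integers $n,N\ge1$ such that
\begin{itemize}
\item[(a)] $W$ is the union of fewer than $N$ continua $C$, each with $\diam f^{pn}(C)<\delta$;
\item[(b)] $B$ contains pairwise disjoint compact sets $D_1,\dots,D_N$, with points $c_l\in D_l$, such that $d(f^{qn}(c_l),f^{qn}(z))>\epsilon$ for all $z\in\partial D_l$ and $1\le l\le N$.
\end{itemize}
Since composition is continuous, the maps satisfying this condition form an open subset of $\C(X)$. The following obstruction is the source of all the rigidity proved below. Note that it involves no modulus of continuity of $g$.

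\begin{theorem}\label{tool}
Let $W$ be compact with $f(W)\subseteq W$. Suppose there is an $\epsilon>0$ such that $f$ satisfies ${\rm S}(p,q,\epsilon,\delta)$ for $(W,B)$ for every $\delta>0$. Then no solution $g\in\C(X)$ of \eqref{comm} satisfies $B\subseteq g(W)$.
\end{theorem}

\begin{proof}
Suppose that $g$ is such a solution. Choose $\delta>0$ so that $g$ maps subsets of $W$ of diameter less than $\delta$ to sets of diameter at most $\epsilon$, and take the corresponding objects in (a) and (b). The fewer than $N$ sets $g(C)$ cover $B$, so one of them contains two of the points $c_l$, say $c_1$ and $c_2$. This set $g(C)$ is connected and $c_2\notin D_1$, so it meets $\partial D_1$. Since $f^{pn}(C)\subseteq W$, we get
\[
\epsilon<\diam f^{qn}(g(C))=\diam g(f^{pn}(C))\le\epsilon,
\]
a contradiction.
\end{proof}

A {\it trap} is a compact set $U$ with $f(U)\subseteq U^0$. Let $\omega(y)$ denote the set of subsequential limits of the sequence $(f^k(y))_{k\ge0}$. We need two elementary facts about traps, the first of which is familiar from the theory of attractors.

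\begin{lemma}\label{traps}
Let $C$ be compact, with $f(C)\subseteq C$ and $f^n(C)\subseteq C^0$ for some $n\ge1$. Then for each $y\notin C$ there is a trap which contains $C$ but not $y$.
\end{lemma}

\begin{proof}
Put $U_n=C$. For $i=n-1,\dots,0$ in turn, choose a compact neighbourhood $U_i$ of $f^i(C)$ contained in the open set $f^{-1}(U_{i+1}^0)\setminus\{y\}$. As $U_n\subseteq U_0$, the set $U_0\cup\dots\cup U_{n-1}$ is the required trap.
\end{proof}

\begin{lemma}\label{omega}
Let $h\in\C(X)$, and let $V$ be a connected open set which meets the interiors of two disjoint traps $U$ and $U'$. Then $S:=\{y\in V:h(y)\in\omega(y)\}$ is not dense in $V$.
\end{lemma}

\begin{proof}
If $z\in\omega(y)$ and $f(z)\in U^0$, then the orbit of $y$ enters $U$, and so $z\in U$. Hence $h(S)$ lies in the union of the disjoint closed sets $U$ and $X\setminus f^{-1}(U^0)$. If $S$ were dense in $V$, the connected set $h(V)$ would lie in one of these two sets. But $h$ would map the non-empty set $S\cap U$ into $U$ and the non-empty set $S\cap U'$ into $U'$, which is impossible.
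\end{proof}

\section{Generic continuous functions on manifolds}\label{sec3}

In this section and the next, $X$ is a compact connected topological manifold of dimension $m\ge1$, possibly with boundary, or the interior of such a manifold. Thus $I^m$ and $\R^m$ are both included. We fix a metric $d$ inducing the topology of $X$. The space $\C(X)$ is completely metrizable, so its residual subsets are dense.

Let $X_*$ be $X$ without its manifold boundary, and let $\C_*(X)$ be the set of maps in $\C(X)$ whose range lies in a compact subset of $X_*$. The boundary of a compact manifold has a collar \cite{Brown}. Composing with retractions along thinner and thinner collars, we see that $\C_*(X)$ is dense in $\C(X)$.

A {\it chart} is an open subset of $X_*$ together with a homeomorphism onto $\R^m$, and a {\it cell} is a closed Euclidean ball of positive radius in a chart. Fix a countable family $\mathcal B$ of subsets of $X$, each homeomorphic to $I^m$ and equal to the closure of its interior, which contains a neighbourhood base at every point. Let $\mathcal K$ be the countable family of finite unions of members of $\mathcal B$. A map is {\it light} if it is not constant on any continuum with more than one point. Compositions of light maps are light, and if $h_2\circ h_1$ is light, then so is $h_1$.

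We use the degree modulo $2$ (see \cite[IV.5 and VIII.4]{Dold}). The number $\deg(h,P,y)\in\mathbb Z/2$ is defined when $P$ is open, $\overline P$ is a compact subset of $X_*$, the map $h:\overline P\to X_*$ is continuous, and $y\in X_*\setminus h(\partial P)$. It has the following standard properties.
\begin{itemize}
\item[(D1)] If $\deg(h,P,y)=1$, then $y\in h(P)$. The converse holds for injective $h$.
\item[(D2)] For fixed $P$, the degree is a locally constant function of $(h,y)$.
\item[(D3)] If disjoint open sets $P_1,\dots,P_k\subseteq P$ cover $h^{-1}(y)$, then $\deg(h,P,y)=\sum_i\deg(h,P_i,y)$.
\item[(D4)] Two maps of $\overline P$ into the same chart which agree on $\partial P$ have the same degrees.
\item[(D5)] If $\deg(h_1,P_1,y)=1$ for all $y\in\overline{P_2}$, and $\deg(h_2,P_2,z)=1$, then $\deg(h_2\circ h_1,P_1\cap h_1^{-1}(P_2),z)=1$.
\end{itemize}
We say that a cell $B$ {\it $f$-covers} a compact set $Q$ if $\deg(f,B^0,y)$ is defined and equal to $1$ for every $y\in Q$. This implies $Q\subseteq f(B)$, and it is an open condition on $f$. It holds when $f$ maps $B$ homeomorphically onto a cell whose interior contains $Q$.

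Nearly all our perturbations come from the following lemma.

\begin{lemma}\label{modify}
Let $f\in\C(X)$, and let $A_1,\dots,A_k$ be pairwise disjoint compact subsets of an open set $G$. For each $i$, let $O_i\supseteq f(A_i)$ be a chart of diameter less than $\eta$, and let $\phi_i:A_i\to O_i$ be continuous. Then there is an $f_1\in\C(X)$ such that $f_1=\phi_i$ on $A_i$, $f_1=f$ outside $G$, and $d(f_1(x),f(x))<\eta$ for all $x$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint compact neighbourhoods $A_i'\subseteq G\cap f^{-1}(O_i)$ of the sets $A_i$. By Tietze's theorem, the map equal to $\phi_i$ on $A_i$ and to $f$ on $\partial A_i'$ extends to a continuous map $A_i'\to O_i$. Let $f_1$ be this extension on $A_i'$ and be $f$ elsewhere.
\end{proof}

An {\it $\epsilon$-trap} is the union of finitely many cells of diameter less than $\epsilon$, each of which is mapped by $f$ into the interior of one of them. Clearly it is a trap.

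\begin{theorem}\label{generic}
A generic $f\in\C(X)$ has the following properties.
\begin{itemize}
\item[(P1)] The map $f$ is light, $R(f)\subseteq X_*$, and every compact set is contained in a trap.
\item[(P2)] Let $V$ be non-empty and open, and $\epsilon>0$. Then $V$ meets the interiors of two disjoint $\epsilon$-traps. Moreover, there are a cell $B$ and integers $r,s\ge1$ with $B\subseteq f^s(V)$ and $f^r(B)\subseteq B$.
\item[(P3)] Let $V,V'$ be non-empty open subsets of a connected open set $G$, and $\delta>0$. Then there are cells $D_1,\dots,D_L\subseteq G$ of diameter less than $\delta$, with $D_1\subseteq V$ and $D_L\subseteq V'$, and cells $Q_1,\dots,Q_L$, such that for $1\le l\le L$ the cell $D_l$ contains two disjoint cells each of which $f$-covers $Q_l$, and
\[
f(\partial D_l)\cup f(\partial D_{l+1})\subseteq Q_l^0,\qquad\text{where } D_{L+1}:=D_L .
\]
\item[(P4)] Let $W\in\mathcal K$ be a trap and let $B\in\mathcal B$ be disjoint from $W$. Then there is an $\epsilon>0$ such that $f$ satisfies ${\rm S}(p,q,\epsilon,\delta)$ for $(W,B)$ for all $p,q\ge1$ and $\delta>0$.
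\end{itemize}
\end{theorem}

The genericity of light maps goes back to Hurewicz, and perturbations of the kind used for (P2) are standard (see \cite{ABL,AHK}). We include their proofs for completeness.

\begin{proof}
Throughout, $\eta>0$ is arbitrarily small.

\step{Step 1: Property (P1) is generic.}
For $K\in\mathcal K$, the maps $f$ such that $f(K)\subseteq X_*$ and $K$ lies in a trap form an open set containing $\C_*(X)$. So only lightness remains. Let $B\in\mathcal B$, let $O$ belong to a fixed countable cover of $X_*$ by charts, and let $k\ge1$. In the open set $\{f:f(B)\subseteq O\}$, consider the maps which are constant on some continuum in $B$ of diameter at least $1/k$. They form a relatively closed set, because the continua in $B$ form a compact space in the Hausdorff metric.

This set has no interior point. Indeed, identify $B$ with $I^m$ and $O$ with $\R^m$. Then $f|_B$ is a uniform limit of piecewise affine maps $\phi$ which are injective on every simplex of a triangulation (see Step 1 in the proof of \cite[Theorem 3.8]{BG1}), and these have finite fibres. By Tietze's theorem, $\phi-f|_B$ extends, without increase of norm, to a map supported in a fixed compact neighbourhood of $B$ in $f^{-1}(O)$. Adding the extension to $f$ gives a nearby map equal to $\phi$ on $B$. A map with range in $X_*$ which avoids these countably many nowhere dense sets is light near every point, and hence light.

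\step{Step 2: Property (P2) is generic.}
Countably many pairs $(V,\epsilon)$ suffice, so fix one, and let $f\in\C_*(X)$. Take $x\in O_0:=V\cap X_*$. The orbit of $x$ has a subsequential limit in $X_*$. Hence there are integers $1\le s<N$ and charts $O_i\ni f^i(x)$, $1\le i\le N$, of diameter less than $\eta$, such that $O_N=O_s$. For $0\le i<N$ the open set $O_i\cap f^{-1}(O_{i+1})$ is non-empty. Choose in it cells $B_i$ and $B_i'$, and also a cell $B_i''$ if $i<s$, so that all the chosen cells are pairwise disjoint and of diameter less than $\epsilon$. Put $B_N=B_s$, $B_N'=B_s'$ and $B_s''=B_s$.

By Lemma \ref{modify} there is an $f_1$ within $\eta$ of $f$ which maps $B_i$ to an interior point of $B_{i+1}$ and $B_i'$ to an interior point of $B_{i+1}'$ for $i<N$, and such that $B_i''$ $f_1$-covers $B_{i+1}''$ for $i<s$. For every map $h$ near $f_1$, the sets $\bigcup B_i$ and $\bigcup B_i'$ are disjoint $\epsilon$-traps whose interiors meet $V$. Also $B_s\subseteq h^s(V)$ and $h^{N-s}(B_s)\subseteq B_s$. Thus the required condition holds on a dense open set.

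\step{Step 3: Property (P3) is generic.}
It suffices to consider rational $\delta$ and sets $G,V,V'$ which are finite unions of interiors of members of $\mathcal B$. For each such choice the condition is open. To see that it is dense, let $f\in\C_*(X)$ and take a path in $G$ from $V$ to $V'$. Subdividing it finely, we find points $x_1\in V,x_2,\dots,x_L\in V'$ of $G$, with $L\ge2$, and cells $Q_l$ in charts $O_l$ of diameter less than $\eta$, such that $f(x_l),f(x_{l+1})\in Q_l^0$, where $x_{L+1}:=x_L$. Choose pairwise disjoint cells $D_l\subseteq G$ of diameter less than $\delta$, so close to $x_l$ that $D_1\subseteq V$, $D_L\subseteq V'$ and $f(D_l)\cup f(D_{l+1})\subseteq Q_l^0$. Take two disjoint cells in each $D_l^0$. Using Lemma \ref{modify}, change $f$ inside $\bigcup D_l^0$ so that both are mapped homeomorphically onto a cell of $O_l$ whose interior contains $Q_l$. The new map satisfies the condition.

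\step{Step 4: Property (P4) is generic.}
Fix disjoint sets $W\in\mathcal K$ and $B\in\mathcal B$, and a rational $\epsilon>0$. Let $\mathcal U$ be the open set of maps $f$ for which $W$ is a trap and there are disjoint traps $U,U'$, both meeting $B$, with
\[
d(f(U),X\setminus U)>\epsilon .
\]

\noindent{\bf Claim:} For all $p,q\ge1$ and $\delta>0$, the maps satisfying ${\rm S}(p,q,\epsilon,\delta)$ for $(W,B)$ are dense in $\mathcal U$.

Let $f\in\mathcal U\cap\C_*(X)$. The set $H=\bigcup_{i\ge0}f^{-i}(U)=\bigcup_{i\ge0}f^{-i}(U^0)$ is open, meets $B$ and misses $U'$. As $B$ is connected, there is a point $x\in B\cap(\overline H\setminus H)$. Choose a chart $O\ni f(x)$ of diameter less than $\eta$, a point $x'\in H\cap f^{-1}(O)$, and $n\ge1$ with $f^{qn}(x')\in f(U)$. Since $f^{qn}(x)\notin U$, we have
\begin{equation}\label{apart}
d(f^{qn}(x),f^{qn}(x'))>\epsilon .
\end{equation}
Now $W$ is a finite union of copies of $I^m$. Subdividing them, we write $W$ as a union of finitely many continua whose images under $f^{pn}$ have diameter less than $\delta$. Let $N$ be greater than their number.

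Since $x\in B=\overline{B^0}$, the open set
\[
G=\big(B^0\cap f^{-1}(O)\big)\setminus\{f^i(x),f^i(x'):1\le i<qn\}
\]
is non-empty. Choose in it pairwise disjoint cells $D_1,\dots,D_N$, with centres $c_1,\dots,c_N$. By Lemma \ref{modify} there is an $f_1$ within $\eta$ of $f$ which equals $f$ outside $G$, maps every $\partial D_l$ to the point $f(x)$, and maps every $c_l$ to $f(x')$. By the choice of $G$, the map $f_1^{qn}$ sends $\partial D_l$ to $f^{qn}(x)$ and $c_l$ to $f^{qn}(x')$. So (b) holds for $f_1$ by \eqref{apart}. Also (a) holds, because $f_1=f$ on the invariant set $W$. This proves the claim.

Thus the maps in $\mathcal U$ which fail the open condition ${\rm S}(p,q,\epsilon,\delta)$ form a nowhere dense set. Remove these sets for all $W,B,p,q$ and all rational $\epsilon,\delta$. Let $f$ be a remaining map which satisfies (P2), and let $W,B$ be as in (P4). Applying (P2) to $B^0$, we see that $f\in\mathcal U$ for some rational $\epsilon>0$. Hence $f$ satisfies (P4).
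\end{proof}

\section{Functions commuting with a generic continuous function}\label{sec4}

Fix a map $f\in\C(X)$ with the properties (P1)--(P4). No further perturbation is needed to prove the main theorem.

\begin{lemma}\label{light}
\begin{itemize}
\item[{\rm (i)}] If $V$ is non-empty and open and $h:V\to X$ is continuous and light, then $h(V)$ has an interior point. This applies to all iterates of $f$.
\item[{\rm (ii)}] The map $f$ is not injective on any non-empty open set. If $i\ne k$, then $f^i$ and $f^k$ do not agree on any non-empty open set.
\end{itemize}
\end{lemma}

\begin{proof}
A light map of a compact metric space does not lower dimension, and an $m$-dimensional subset of $\R^m$ has an interior point \cite[Theorems VI 7 and IV 3]{HW}. Applying this to a small cell in $V$ gives (i). By (P3), every non-empty open set contains two disjoint cells whose images meet. Finally, if $i<k$ and $f^i=f^k$ on $V$, then $f^{k-i}={\rm id}$ on $f^i(V)$. So $f$ is injective on $f^i(V)$, which has an interior point by (i).
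\end{proof}

For a solution $g\in\C(X)$ of \eqref{comm} and $i\ge0$, put
\[
Z_i:=\{x\in X:g(x)=f^i(x)\}\quad\text{and}\quad E_i:=Z_i^0 .
\]
The next proposition is the local part of the argument.

\begin{proposition}\label{key}
For every solution $g\in\C(X)$ of \eqref{comm} there is a residual set $Y\subseteq X$ such that $g^{-1}(Y)\subseteq\bigcup_{i\ge0}Z_i$.
\end{proposition}

\begin{proof}
We obtain $Y$ as the intersection of two residual sets $Y_0$ and $Y_1$.

\step{Step 1: There is a residual set $Y_0$ such that, if $g(x)\in Y_0$, then every trap containing $x$ contains $g(x)$.}
If $W\in\mathcal K$ is a trap, then $g(W)\setminus W$ contains no member of $\mathcal B$, by (P4) and Theorem \ref{tool}. Being $\sigma$-compact with empty interior, this set is meagre. Let $Y_0$ be the complement of the union of these countably many sets. Suppose that a trap $U$ contains $x$ but not $g(x)$. Choose $W\in\mathcal K$ with $U\subseteq W\subseteq f^{-1}(U^0)\setminus\{g(x)\}$. Then $W$ is a trap and $g(x)\in g(W)\setminus W$, so $g(x)\notin Y_0$.

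\step{Step 2: Let $Y_1$ be the set of points $y$ whose orbit enters some trap containing none of the points $g(f^a(y))$, $0\le a<p$. Then $Y_1$ is open and dense.}
An orbit which enters a trap enters its interior at the next step, so $Y_1$ is open. By (P2) and Lemma \ref{omega}, each of the sets
\[
S_a:=\{y\in X:g(f^a(y))\in\omega(y)\},\qquad 0\le a<p,
\]
is nowhere dense. By (P2) again, the points which lie in an $\epsilon$-trap for every $\epsilon>0$ form a residual set. It suffices to show that such a point $y$ belongs to $Y_1$ if it lies in no $S_a$.

Choose $\epsilon>0$ so that no point $g(f^a(y))$, $0\le a<p$, is within $\epsilon$ of the closed set $\omega(y)$, and take an $\epsilon$-trap containing $y$. Start from one of its cells containing $y$, and pass repeatedly from a cell to one whose interior contains its image. We arrive at a cycle of cells. Their union $U$ is a trap, and the orbit of $y$ visits each of them infinitely often. Hence each of them meets $\omega(y)$, and so $U$ contains no $g(f^a(y))$.

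\step{Step 3: If $y=g(x)\in Y_0\cap Y_1$, then $y=f^i(x)$ for some $i\ge0$.}
Let $U$ be a trap as in the definition of $Y_1$, and let $T$ be a trap containing $x$, which exists by (P1). Consider the compact set
\[
C_0:=\{z\in T: g(f^a(z))\in U\text{ for some }0\le a<p\}.
\]
Then $y\notin C_0$. If $g(f^a(z))\in U$, then $g(f^{a+p}(z))=f^q(g(f^a(z)))\in U^0$. It follows that $f(C_0)\subseteq C_0$ and $f^p(C_0)\subseteq C_0^0$. For large $l$ we have $g(f^{lp}(x))=f^{lq}(y)\in U$, and so $f^{lp}(x)\in C_0$. Therefore the compact set
\[
C:=C_0\cup\{x,f(x),\dots,f^{lp}(x)\}
\]
satisfies $f(C)\subseteq C$ and $f^{(l+1)p}(C)\subseteq C^0$. By Lemma \ref{traps} and Step 1, we have $y\in C$. As $y\notin C_0$, the assertion follows.
\end{proof}

Although $f$ is nowhere locally injective, we can now cancel it on the left.

\begin{lemma}\label{cancel}
Let $g\in\C(X)$ be a solution of \eqref{comm}, and suppose that $f^c\circ g=f^k$ on a non-empty open set $V$, where $c,k\ge0$. Then $k\ge c$ and $V\subseteq E_{k-c}$.
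\end{lemma}

\begin{proof}
The map $g|_V$ is light. By Lemma \ref{light}(i), its inverse images of closed nowhere dense sets are nowhere dense, so $V\cap g^{-1}(Y)$ is residual in $V$. By Proposition \ref{key} and Baire's theorem, $V\cap\bigcup_iE_i$ is dense in $V$. If $E_i$ meets $V$, then $f^{c+i}=f^k$ on $E_i\cap V$, and hence $i=k-c$ by Lemma \ref{light}(ii). Thus $k\ge c$, and the closed set $Z_{k-c}$ contains $V$.
\end{proof}

For the global part we need a supply of inverse images which cannot disappear when the point is moved slightly. Call $x$ {\it essential} for an iterate $h$ of $f$ if every neighbourhood of $x$ contains the closure of an open set $P$ with $\deg(h,P,h(x))=1$. By (D1) and (D2), $h$ then maps every neighbourhood of $x$ onto a neighbourhood of $h(x)$.

\begin{lemma}\label{branch}
\begin{itemize}
\item[{\rm (i)}] If $x,f(x),\dots,f^{k-1}(x)$ are essential for $f$, then $x$ is essential for $f^k$.
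\item[{\rm (ii)}] Let $V,V'$ be non-empty open sets. There are connected open sets $G_0,G_1,\dots$ such that, for every $t\ge0$, the set $f^{-t}(G_t)$ meets both $V$ and $V'$, and every point of $G_{t+1}$ has two distinct preimages under $f$ which lie in $G_t$ and are essential for $f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By induction, assume that $x$ is essential for $h=f^{k-1}$. In a given neighbourhood of $x$, choose $\overline{P_1}$ with $\deg(h,P_1,h(x))=1$. By (D2) this degree is $1$ at all points of a neighbourhood of $h(x)$. In the latter choose $\overline{P_2}$ with $\deg(f,P_2,f^k(x))=1$, and apply (D5).

(ii) First, if a cell $B$ $f$-covers $\{y\}$, then $B$ contains an essential preimage of $y$. Indeed, $B\cap f^{-1}(y)$ is a compact totally disconnected subset of $B^0$. So it is covered by finitely many disjoint open sets of diameter less than $1$ with closures in $B^0$. By (D3), $f$ has degree $1$ at $y$ on one of them. Repeating the argument inside that set with diameters less than $1/2,1/3,\dots$, we get open sets of degree $1$ whose closures decrease to the required point.

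Now put $G_0=X$, and suppose that $G_t$ has been found. By Lemma \ref{light}(i), the sets $f^t(V)\cap G_t$ and $f^t(V')\cap G_t$ have non-empty interiors. Apply (P3) to these interiors and $G_t$, with any $\delta$, and put $G_{t+1}=\bigcup_lQ_l^0$. This set is connected, since $Q_l^0\cap Q_{l+1}^0\supseteq f(\partial D_{l+1})$. It contains $f(\partial D_1)\subseteq f^{t+1}(V)$ and $f(\partial D_L)\subseteq f^{t+1}(V')$. Its points have the required preimages by the previous paragraph.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a compact connected manifold of dimension $m\ge1$, possibly with boundary, or the interior of such a manifold. Then every $f\in\C(X)$ satisfying {\rm (P1)--(P4)}, and hence a generic $f$, has the following property. If $p,q\ge1$ and $g\in\C(X)$ is a dominant map with $g\circ f^p=f^q\circ g$, then $p=q$ and $g=f^j$ for some $j\ge0$.
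\end{theorem}

\begin{proof}
Let $g$ be such a map. We first find an open set on which $g$ is an iterate of $f$, and then show that this set is all of $X$.

\step{Step 1: We have $p=q$, and some $E_i$ is non-empty.}
By Proposition \ref{key}, the non-meagre set $R(g)\cap Y$ is covered by the $\sigma$-compact sets $f^i(Z_i)$. So some $f^i(Z_i)$ contains a non-empty open set $V$. If $v=f^i(z)$ with $z\in Z_i$, and $lp\ge i$, then
\begin{equation}\label{onV}
g(f^{lp-i}(v))=g(f^{lp}(z))=f^{lq}(g(z))=f^{lq}(v).
\end{equation}
If $q<p$, choose $l$ with $t:=lp-i-lq\ge1$. Then \eqref{onV} says that $g\circ f^t={\rm id}$ on $f^{lq}(V)$. So $f$ is injective on this set, contrary to Lemma \ref{light}. Hence $q\ge p$, and \eqref{onV} gives
\begin{equation}\label{label}
g=f^{\,i+l(q-p)}\quad\text{on } f^{lp-i}(V)\quad\text{whenever } lp\ge i.
\end{equation}
Take $B,r,s$ for $V$ as in (P2), and $l$ with $lp\ge i+s$. Both $f^{lp-i}(V)$ and $f^{(l+r)p-i}(V)$ contain the set $f^{(l+r)p-i-s}(B)$, which has an interior point. By \eqref{label} and Lemma \ref{light}(ii), we get $l(q-p)=(l+r)(q-p)$. Therefore $p=q$, and $E_i\ne\emptyset$ by \eqref{label}.

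\step{Step 2: We may assume that $p$ is the least index $i$ with $E_i\ne\emptyset$.}
Let $j$ be the least such index, and choose $c\ge0$ so that $p':=j+c$ is a positive multiple of $p$. The map $g':=f^c\circ g$ commutes with $f^{p'}$ and equals $f^{p'}$ on $E_j$. By Lemma \ref{cancel}, it agrees with no $f^k$, $k<p'$, on a non-empty open set. By the same lemma, $g'=f^{p'}$ on $X$ implies $g=f^j$. So we may replace $(g,p)$ by $(g',p')$.

From now on $Z_i$, $E_i$ and $Y$ refer to the new map. Write $F=f^p$, $Z=Z_p$ and $E=E_p$. We have to prove that $Z=X$. Suppose that $Z\ne X$.

\step{Step 3: Invariance of the sets $E_i$, and the choice of a region $G$.}
Let $i,l\ge0$. As $g$ commutes with $F$, we have $F^l(Z_i)\subseteq Z_i$. If $H$ is open and $F^l(H)\subseteq Z_i$, then $F^l\circ g=g\circ F^l=f^{i+lp}$ on $H$. So Lemma \ref{cancel} gives
\begin{equation}\label{back}
H\text{ open and }F^l(H)\subseteq Z_i\ \Longrightarrow\ H\subseteq E_i;
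\qquad\text{in particular, } F^{-l}(E_i)\subseteq E_i .
\end{equation}
Moreover,
\begin{equation}\label{forth}
H\text{ open and }F^{-l}(H)\cap E_i\ne\emptyset\ \Longrightarrow\ H\cap E_i\ne\emptyset,
\end{equation}
because the image of $F^{-l}(H)\cap E_i$ under $F^l$ lies in $H\cap Z_i$ and has an interior point.

Apply Lemma \ref{branch}(ii) to $V=E$ and $V'=X\setminus Z$, and put $G=G_{2p}$. The connected open set $G$ meets $E$ by \eqref{forth}, and it meets $X\setminus Z$ by \eqref{back}.

\step{Step 4: Every $y\in G\cap\overline E$ has an open neighbourhood $A$ which meets no $E_i$ with $i\ne p$.}
Going backwards from $y_{2p}=y_{2p}'=y$, choose points $y_t,y_t'\in G_t$, essential for $f$, with $f(y_t)=y_{t+1}$ and $f(y_t')=y_{t+1}'$ for $0\le t<2p$. We can do this so that
\[
y_t=y_t'\ \text{ for } t>p\qquad\text{and}\qquad y_p\ne y_p' .
\]
The map $F^2$ sends each neighbourhood of $y_0$ onto a neighbourhood of $y\in\overline E$. Hence $y_0\in\overline E\subseteq Z$ by \eqref{back}. In the same way $y_0'\in Z$ and $y_p\in Z$. In particular
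\[
g(y_0)=y_p\ne y_p'=g(y_0').
\]
Choose neighbourhoods $H$ of $y_0$ and $H'$ of $y_0'$ with $g(H)\cap g(H')=\emptyset$. Then $f^{p+1}(H)\cap f^{p+1}(H')$ is a neighbourhood of $y_{p+1}$, and its image under $f^{p-1}$ contains an open neighbourhood $A$ of $y$.

Suppose that $v\in A\cap E_i$ with $i\ne p$. Then $i>p$ by Step 2. There are $z\in H$ and $z'\in H'$ with $f^{p+1}(z)=f^{p+1}(z')$ and $F^2(z)=F^2(z')=v$. By \eqref{back}, both points lie in $E_i$. Therefore $g(z)=f^i(z)=f^i(z')=g(z')$, contrary to the choice of $H$ and $H'$.

\step{Step 5: Every $y\in G\cap\overline E$ has an open neighbourhood $A_y$ such that each cell $D\subseteq A_y$ with $\partial D\subseteq E$ is contained in $E$.}
Keep the notation of Step 4, and choose a chart $O$ with $y\in O\subseteq A$. The point $y_p$ is essential for $F$ by Lemma \ref{branch}(i), and $g(y_p)=F(y_p)=y$. So there is an open set $P$ with
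\[
F(\overline P)\cup g(\overline P)\subseteq O\quad\text{and}\quad\deg(F,P,y)=1 .
\]
By \eqref{forth}, $P$ meets no $E_i$ with $i\ne p$. Let $A_y$ be the set of all $v\in O\setminus F(\partial P)$ with $\deg(F,P,v)=1$. It is open by (D2).

Let $D\subseteq A_y$ be a cell with $\partial D\subseteq E$, and put $P_1=P\cap F^{-1}(D^0)$. Since $D$ misses $F(\partial P)$, we have $F(\partial P_1)\subseteq\partial D$. Hence $\partial P_1\subseteq E$ by \eqref{back}, so that $g=F$ on $\partial P_1$. For $v\in D^0$, properties (D4) and (D3) now give
\[
\deg(g,P_1,v)=\deg(F,P_1,v)=\deg(F,P,v)=1 .
\]
Thus $D^0\subseteq g(P)$, and Proposition \ref{key} yields
\begin{equation}\label{fill}
D^0\cap Y\subseteq\bigcup_{i\ge0}f^i(P\cap Z_i).
\end{equation}
Suppose that $f^i(P\cap Z_i)$ has an interior point. For $lp\ge i$ the same is then true of $F^l(P\cap Z_i)\subseteq Z_i$, so this set meets $E_i$. By \eqref{back}, $P$ meets $E_i$, and hence $i=p$. Consequently the $\sigma$-compact sets in \eqref{fill} with $i\ne p$ are meagre, while the one with $i=p$ lies in $Z$. So the closed set $Z$ contains a residual subset of $D^0$, and hence all of $D^0$. It follows that $D\subseteq E$.

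\step{Step 6: Reach a contradiction.}
Choose a connected open set $G'$ which meets $E$ and $X\setminus Z$ and whose closure is a compact subset of $G$. The sets $A_y$, $y\in G\cap\overline E$, together with $X\setminus\overline E$, form an open cover of $\overline{G'}$. Let $\delta$ be a Lebesgue number of this cover. Take cells $D_l$ and $Q_l$ as in (P3) for $G'$, $V=G'\cap E$, $V'=G'\setminus Z$ and $\delta$.

We have $D_1\subseteq E$. Suppose that $D_l\subseteq E$ for some $l<L$. The open set $H=f^{-1}(Q_l^0)$ contains $\partial D_{l+1}$, and
\[
F(H)\subseteq f^{p-1}(Q_l)\subseteq F(D_l)\subseteq Z .
\]
By \eqref{back}, $\partial D_{l+1}\subseteq E$. In particular $D_{l+1}$ is not contained in $X\setminus\overline E$, so it lies in some $A_y$, and Step 5 gives $D_{l+1}\subseteq E$. By induction $D_L\subseteq E$, although $D_L\subseteq X\setminus Z$. This contradiction completes the proof.
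\end{proof}

\begin{corollary}\label{dimone}
Let $X$ be $[0,1]$, $\R$ or the circle. For a generic $f\in\C(X)$ and every $p\ge1$, the continuous maps commuting with $f^p$ are exactly the iterates of $f$ and the constant maps whose value is a fixed point of $f^p$.
\end{corollary}

\begin{proof}
On these spaces a connected set with more than one point has an interior point. Hence every non-constant continuous map is dominant.
\end{proof}

\begin{corollary}\label{roots}
Let $X$ be as in Theorem \ref{main}. A generic $f\in\C(X)$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] For $n,k\ge1$ and $g\in\C(X)$, we have $g^n=f^k$ if and only if $n$ divides $k$ and $g=f^{k/n}$.
\item[{\rm (ii)}] No $f^k$ with $k\ge1$ is the time-one map of a continuous semiflow.
\item[{\rm (iii)}] For $k\ge1$, the identity is the only homeomorphism commuting with $f^k$.
\item[{\rm (iv)}] For distinct $p,q\ge1$, the map $f^q$ is not a topological factor of $f^p$.
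\end{itemize}
In particular, $\W(X)$ is meagre in $\C(X)$.
\end{corollary}

\begin{proof}
If $g^n=f^k$, then $g$ commutes with $f^k$, and $R(g)\supseteq R(f^k)$ has an interior point. So $g=f^j$ by Theorem \ref{main}, and $jn=k$ by Lemma \ref{light}(ii). This gives (i), and also (ii), since a time-one map has continuous roots of all orders. Surjective maps are dominant and $f^j$ is not injective for $j\ge1$, which gives (iii) and (iv).
\end{proof}

On $I^m$ and $\R^m$, the residual set in Theorem \ref{main} cannot be replaced by a dense open set.

\begin{example}
Let $X=I^m$ or $\R^m$, and let $h\in\C_*(X)$. Choose $x\in X_*\setminus\overline{R(h)}$, a small chart $O\ni h(x)$ with $x\notin\overline O$, and a cell $D\subseteq h^{-1}(O)$ disjoint from $\overline{R(h)}\cup\overline O$. The construction in Lemma \ref{modify} gives a map $h_1$ close to $h$ which is constant on $D$ and whose range misses $D$. Every homeomorphism $g$ supported in $D$ satisfies $g\circ h_1=h_1=h_1\circ g$. Thus the maps commuting with uncountably many homeomorphisms are dense in $\C(X)$.
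\end{example}

\section{Continuous functions on $\R^m$}\label{sec5}

By Corollary \ref{roots}, $\W(\R^m)$ is meagre. We first observe that, unlike $\W(I)$, it is far from being nowhere dense. The argument is a variant of that in \cite[Theorem 5.1]{BG1}.

\begin{proposition}
For every $n\ge2$, the set $\W(n;\R^m)$ is dense in $\C(\R^m)$.
\end{proposition}

\begin{proof}
Let $f\in\C(\R^m)$ and let $K$ be compact. Choose $v\in\R^m$ so that the sets $K+iv$, $0\le i<n$, are pairwise disjoint. For $x\in K$, put $g(x+iv)=x+(i+1)v$ if $0\le i<n-1$, and $g(x+(n-1)v)=f(x)$. Any continuous extension of $g$ to $\R^m$ satisfies $g^n=f$ on $K$.
\end{proof}

The maps in $\C(\R^m)$ which have no roots of any order $n\ge2$, even among discontinuous maps, are dense \cite{BG1,BG2}. Our last result shows that they are nevertheless exceptional. In particular, no criterion which sees $\R^m$ only as a set could prove that $\W(\R^m)$ is meagre.

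\begin{theorem}\label{disc}
A generic $f\in\C(\R^m)$ has iterative roots of every order $n\ge2$ on the set $\R^m$, and none of them is continuous.
\end{theorem}

\begin{proof}
In view of Corollary \ref{roots}, it suffices to verify the hypotheses of Proposition \ref{sets} for a generic $f$. In this proof a ball is a closed Euclidean ball with rational centre and positive rational radius.

\step{Step 1: A generic $f$ satisfies the following conditions.}
\begin{itemize}
\item[(i)] Every ball is $f$-covered by some ball.
\item[(ii)] For all $k,r\ge1$ there are pairwise disjoint balls $B_{a,i}$, where $1\le a\le k$ and $i\in\mathbb Z/r$, with $f(B_{a,i})\subseteq B_{a,i+1}^0$.
\item[(iii)] For all balls $B$ and $Q$, either $Q\not\subseteq f(B)$, or $Q$ lies in a finite union of balls $Q'$ with the following property: $B$ contains two disjoint balls, each of which $f$-covers $Q'$.
\end{itemize}
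Each of these is a countable family of open conditions. Those in (i) and (ii) are dense, because a map can be prescribed arbitrarily on finitely many distant balls without being changed on a given compact set. For (iii), suppose that $Q\subseteq f(B)$, and cover $Q$ by finitely many small balls $Q'$ whose interiors meet $Q$. For each $Q'$ the open set $B^0\cap f^{-1}((Q')^0)$ is non-empty. Choose two balls in it, so that all the chosen balls are pairwise disjoint. By Lemma \ref{modify}, after a small change of $f$ both are mapped homeomorphically onto a slightly larger ball concentric with $Q'$. This proves density.

\step{Step 2: Every point has continuum many preimages.}
Let $y\in\R^m$. By (i), there are balls $B,Q$ with $y\in Q\subseteq f(B)$. By (iii), there are disjoint balls $B_0,B_1\subseteq B$ and a ball $Q'$ with $y\in Q'\subseteq f(B_0)\cap f(B_1)$. Repeating this, we obtain a binary tree of balls, each of which meets the closed set $f^{-1}(y)$. The intersection along each infinite branch contains a preimage of $y$, and different branches give different points.

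\step{Step 3: There are infinitely many components of each type.}
By (ii) and Brouwer's fixed point theorem, $f$ has at least $k$ cycles of length $r$, for all $k,r\ge1$. We may assume that $f$ also satisfies (P1)--(P4). By Lemma \ref{light}(ii), the points with finite forward orbit then form a meagre set. So each of the $k$ disjoint invariant balls given by (ii) for $r=1$ contains a point with infinite forward orbit. These points lie in $k$ different components of type $0$. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
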